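\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE {\bf The Apparent Horizon without Symmetry: \\ Kodama Vector, Temperature \\[2mm] \& Einstein Equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\centerline{{\bf Abstract}}
The Hayward-Kodama temperature, and the derivation of the Friedmann Equations built on it, require spherical symmetry. We remove this requirement. On any closed marginal surface, one linear elliptic equation defines a Kodama vector and a constant temperature. They reproduce the Hayward-Kodama quantities on round spheres and the Hawking temperature on Killing horizons, Kerr included. They obey an exact Clausius Relation along every trapping horizon through the surface. Conversely, on horizons crossed by matter and under a non-degeneracy condition, this relation with an unknown entropy $S(A)$ implies the full Einstein Equations and, at non-zero temperature, $S=A/4G$ up to a constant. The same temperature is found in the scaling limit of every Hadamard state of a scalar field. It is positive on past-inner horizons, but an explicit example shows that the Kodama vector need only be future-directed on average.
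\vfill
\end{titlepage}

\tableofcontents

\section*{Introduction}
Jacobson obtained the Einstein Equations by imposing the Clausius Relation on infinitesimal patches of Rindler horizons \cite{Jacobson}. In cosmology one would rather use a finite horizon, and the natural candidate is the apparent one. Cai and Kim did so in a Friedmann-Lema\^itre-Robertson-Walker (FLRW) Universe with the static temperature $1/2\pi R_A$ \cite{CaiKim}. The dynamical surface gravity of Hayward \cite{Hayward98}, defined from the Kodama vector \cite{Kodama}, was applied to this horizon in \cite{CaiCao}. Bin\'etruy and Helou then derived the Friedmann Equations from Hayward's Unified First Law with no adiabatic approximation, taking the Misner-Sharp energy as input. They also argued from tunneling that a past-inner horizon has the positive temperature $-\kappa/2\pi$ \cite{BH,Helou}. A field-theoretic version of the tunneling argument was later proved for outer horizons \cite{KPV}.

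All these results on finite horizons assume spherical symmetry. Without it, first laws are known for slowly evolving horizons \cite{BF,Cao}. Exact balance laws are known too, but their time vector depends on the chosen horizon \cite{AK,Hayward04,APS}, or their surface gravity on an auxiliary foliation \cite{ST,Torres}. To our knowledge, no exact Clausius Relation has been given in which the time vector and the temperature belong to the marginal surface alone.

The present work provides one, and uses it to extend the three conclusions of \cite{Helou} (field equations, thermal spectrum, sign) to spacetimes with no symmetry. Section \ref{sec_setup} defines the Kodama vector and the temperature. Section \ref{sec_Einstein} proves the Clausius Relation, and then recovers from it both the Einstein Equations and the area law. Section \ref{sec_compare} compares this with earlier derivations. In Section \ref{sec_quantum}, we show that quantum field theory independently selects the same vector and temperature. Section \ref{sec_sign} deals with signs. We set $\hbar=c=k_B=1$, and all fields are smooth.

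\section{The Kodama vector in spacetimes without symmetry}
\label{sec_setup}

\subsection{Marginal surfaces and their variations}
Spacetime is four-dimensional, with signature $(-,+,+,+)$. Let $\Sigma$ be a closed, connected, embedded spacelike surface, with metric $q_{AB}$, connection $D_A$, scalar curvature ${\cal R}$ and area $A\equiv4\pi R^2$. Integrals $\oint$ are over $\Sigma$ with its area element. Let $l^a$ and $n^a$ be future null normals with $l\cdot n=-1$, and put $\omega_A\equiv-n_b\nabla_Al^b$. We write $G_{ll}=G_{ab}l^al^b$, and so on.

We call $\Sigma$ \emph{marginal} when $\theta_l=0$ and $\theta_n$ vanishes nowhere. It is \emph{past} if $\theta_n>0$, as in an expanding Universe where $l^a$ is ingoing, and \emph{future} if $\theta_n<0$. A \emph{horizon} is a hypersurface foliated by marginal surfaces.

Under a normal displacement $X^a=\alpha l^a-\psi n^a$ of a marginal surface, one has the following geometric identities (Eqs.~(2.18), (2.23) and (2.24) of \cite{BF}; see also \cite{AMS}):
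\begin{align}
\delta_XA&=-\oint\psi\,\theta_n \ , \label{eq_dA}\\
\delta_X\theta_l&=L\psi-\alpha W \ , \label{eq_dthetal}\\
\delta_{\alpha l}\theta_n&=-L^*\alpha-\kappa_{\alpha l}\,\theta_n \ . \label{eq_dthetan}
\end{align}
Here $\kappa_X\equiv-n_bX^a\nabla_al^b$ and $W\equiv G_{ll}+|\sigma|^2$, with $\sigma_{AB}$ the shear of $l^a$. The stability operator and its adjoint are:
\begin{equation}
L=-(D-\omega)^2+P \ , \qquad L^*=-(D+\omega)^2+P \ , \qquad P\equiv\tfrac12{\cal R}-G_{ln} \ .
\label{eq_L}
\end{equation}

We will use these facts from Section 4 of \cite{AMS}. An operator $M=-D^2+b^AD_A+c$ on $\Sigma$ has a real \emph{principal eigenvalue}, and no eigenvalue has a smaller real part. The corresponding eigenspace is spanned by one positive function. The adjoint has the same principal eigenvalue, so no other eigenvalue has a positive eigenfunction. If the principal eigenvalue is positive, then $Mu>0$ implies $u>0$.

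We denote the principal eigenvalue of $L$ by $\lambda$, with $L\phi=\lambda\phi$ and $\phi>0$. Since $\delta_{\phi n}\theta_l=-\lambda\phi$, the surface is \emph{outer} in Hayward's sense \cite{Hayward94} when $\lambda>0$, and \emph{inner} when $\lambda<0$.

\subsection{Definition of the Kodama vector and of the temperature}
On a round sphere, the Kodama vector points along the normal direction of vanishing expansion. On a marginal surface this direction is $l^a$, so we set $K^a=fl^a$. The whole difficulty lies in the choice of the function $f$. We define a \emph{Kodama pair} $(K^a,T)$ to be a non-zero solution of:
\begin{equation}
\boxed{\ L^*f=-2\pi T\,\theta_n \ , \qquad T \text{ constant on } \Sigma \ . \ }
\label{eq_Kodama}
\end{equation}
This does not depend on the scaling of $l^a$ and $n^a$. Indeed, in terms of the Laplacian $\Delta^\perp$ of the normal bundle and the mean curvature vector ${\cal H}^a=-\theta_nl^a$, it reads $(-\Delta^\perp+P)K^a=2\pi T\,{\cal H}^a$. No field equation is involved.

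The operator $L^*:H^2(\Sigma)\to L^2(\Sigma)$ is Fredholm of index $0$. The map
\begin{equation}
(f,T)\mapsto L^*f+2\pi T\theta_n
\label{eq_Fredholm}
\end{equation}
therefore has index $1$, and its kernel is never trivial. Solutions are smooth by elliptic regularity.

The function $f$ cannot vanish on an open set. If $T\neq0$, this is because $\theta_n\neq0$. If $T=0$, it follows from unique continuation for second order elliptic equations \cite{Aronszajn}.

We call $\Sigma$ \emph{simple} when the kernel is one-dimensional. This is equivalent to the surjectivity of \eqref{eq_Fredholm}. Simplicity is thus stable under small changes of the surface and of the metric, and the pair then varies continuously. Two cases cover most applications:
\begin{itemize}
\item If $L$ is invertible, as it is on all outer surfaces, then $f=-2\pi T(L^*)^{-1}\theta_n$. The surface is simple and $T\neq0$.
\item If $\lambda=0$, integrating Eq.\eqref{eq_Kodama} against $\phi$ gives $T=0$. Then $f$ is the principal eigenfunction of $L^*$, and the surface is again simple.
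\end{itemize}

\begin{result}
Every marginal surface carries a Kodama pair. If $L$ is invertible or $\lambda=0$, the pair is unique up to a common constant factor.
\end{result}
The factor is a unit of time, as for a Killing vector. It drops out of the Clausius Relation, and we will fix it in Section \ref{sec_sign}.

\subsection{Three examples}
\label{sec_examples}

\subsubsection*{Round spheres}
In spherical symmetry, let $\Box$ be the wave operator of the $(t,r)$ plane, so that the Hayward-Kodama surface gravity is $\kappa=\frac12\Box R$. On a marginal sphere, $\omega_A=0$ and $G_{ln}=1/R^2-\Box R/R$. Hence:
\begin{equation}
L=L^*=-D^2+\frac{2\kappa}{R} \ .
\end{equation}
The future-directed Kodama vector has $f=\frac R2|\theta_n|$. It solves Eq.\eqref{eq_Kodama} with $T=\kappa/2\pi$ on future horizons and $T=-\kappa/2\pi$ on past ones. The latter is the temperature of \cite{Helou}, sign included.

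In an expanding FLRW Universe, define $w$ kinematically by $\dot H-k/a^2=-3(1+w)/2R_A^2$. Then $2\kappa R_A=(3w-1)/2$, and the eigenvalues of $L$ are:
\begin{equation}
\frac{1}{R_A^2}\left(j(j+1)-\frac{1-3w}{2}\right) \ , \qquad j=0,1,2,\dots
\label{eq_spectrum}
\end{equation}
The apparent horizon is thus simple unless $w=\frac13-\frac23j(j+1)$ for some $j\geqslant1$. In particular it is simple for all $w>-1$.

\subsubsection*{Killing horizons}
Let $\Sigma$ be a section of a Killing horizon, with $\xi^a=fl^a$ and $\xi^a\nabla_a\xi^b=\kappa_\xi\xi^b$ for a constant $\kappa_\xi$. Drag $l^a$ and $n^a$ along the flow of $\xi^a$. Then $\delta_\xi\theta_n=0$, and $\kappa_{fl}=-n_bl^a\nabla_a\xi^b=\kappa_\xi$. Eq.\eqref{eq_dthetan} becomes:
\begin{equation}
L^*f=-\kappa_\xi\,\theta_n \ .
\label{eq_Killing}
\end{equation}
So $(\xi^a,\kappa_\xi/2\pi)$ is a Kodama pair, for every section. This covers the Kerr black hole with its Hawking temperature.

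Eq.\eqref{eq_Killing} is known in equivalent forms on isolated horizons. There it selects a preferred null normal \cite{ABL} and relates stability to the sign of the surface gravity \cite{Mars}. A linear equation of this kind also locates the extremal surface on the stationary null hypersurface of \cite{EW}. The step taken here is to keep it as a definition on evolving horizons, and to draw the thermodynamic consequences.

\subsubsection*{An inhomogeneous Universe}
In the quasi-spherical Szekeres dust models \cite{Szekeres}, the marginal spheres of constant $t$ and $r$ are metrically round. In the comoving frame they have $\omega_A=0$ and constant $\theta_n$, while $P=1/R^2-\Lambda-4\pi G\rho$. When the density varies over the sphere, a constant $f$ is \emph{not} a solution. To first order in the density contrast, the harmonics with $j\geqslant1$ are:
\begin{equation}
\frac{f_{jm}}{\bar f}=\frac{4\pi GR^2\rho_{jm}}{j(j+1)+R^2\bar P} \ ,
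\end{equation}
where bars denote averages. Our $K^a$ therefore differs from the usual extension of the Kodama vector \cite{ST}, which has $f=\frac R2|\theta_n|$.

\section{Recovering the Einstein Equations from the Clausius Relation}
\label{sec_Einstein}

\subsection{The horizons through a marginal surface}
\label{sec_deform}
By Eq.\eqref{eq_dthetal}, the vector $X^a$ which carries one leaf of a horizon to the next satisfies:
\begin{equation}
L\psi=\alpha W \ .
\label{eq_tangent}
\end{equation}
It is known that many horizons can pass through one marginal surface \cite{BF,AMS,BS}. We need a precise version of this fact when $W$ vanishes nowhere.

Take functions $\psi_1,\dots,\psi_m$ on $\Sigma$, and let $\psi_s=\sum s_i\psi_i$ for small $s\in\mathbb R^m$. Move each $y\in\Sigma$ to $\exp_y(-\psi_sn)$, and emit from the displaced surface the orthogonal null hypersurface which continues $l^a$. Along the generator labelled by $y$, the expansion is a smooth function of $s$, $y$ and the affine parameter. At $s=0$ it vanishes on $\Sigma$, with affine derivative $-W\neq0$. By the implicit function theorem, it has a unique nearby zero, which is smooth in $s$ and $y$.

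The expansion and shear of a null hypersurface at a point do not depend on the section through that point. These zeros therefore form a marginal surface $\Sigma_s$. The velocity along $s_i$ is $(L\psi_i/W)l^a-\psi_in^a$, and \emph{$\Sigma_s$ coincides with $\Sigma$ outside the supports of the $\psi_i$}.

For a single $\psi>0$, the $\Sigma_s$ foliate a horizon. Every function is a difference of two positive ones. So a relation linear in $X^a$ which holds on all horizons through $\Sigma$ holds for all $\psi$.

We will use two special deformations, each supported in an arbitrarily small disc around a point $y$.
\begin{itemize}
\item[(i)] Let $\psi$ and $D\psi$ vanish at $y$, and let $D_AD_B\psi=h_{AB}\neq0$ be trace-free there. The displaced surface passes through $y$ with the same tangent plane, and its second fundamental form along $l^a$ is $\sigma_{AB}-sh_{AB}$. This is trace-free, so the zero of the expansion stays at $y$. Thus $\Sigma_s$ contains $y$, with the same $l^a$ and with squared shear $|\sigma-sh|^2$.

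\item[(ii)] Choose four functions with these values at $y$. The first has $\psi_1=1$. The next two have $\psi=L\psi=0$ and independent gradients. The last has $\psi_4=0$, $D\psi_4=0$ and $L\psi_4=W$. Consider the map sending $(y',s)$ to the corresponding point of $\Sigma_s$, together with the direction of its $l^a$.

At $(y,0)$, the variables $y'$, $s_1$ and $s_4$ move the point in four independent directions. The variables $s_2$ and $s_3$ leave it fixed and tilt the normal by $\delta l_A=-D_A\psi$. The differential is therefore invertible. The normals of these $\Sigma_s$ fill a neighbourhood of $(y,l^a)$ in the six-dimensional bundle of null directions.
\end{itemize}

\subsection{The Clausius Relation}
For any function $f$ and constant $T$, Eqs.\eqref{eq_dA} and \eqref{eq_tangent} give, along any horizon:
\begin{align}
\oint f\alpha W-2\pi T\,\delta_XA
&=\oint fL\psi+2\pi T\oint\psi\,\theta_n \nonumber\\
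&=\oint\psi\left(L^*f+2\pi T\theta_n\right) \ .
\label{eq_identity}
\end{align}
A similar integration by parts underlies the constraint law of \cite{BF}. For a Kodama pair, the right-hand side vanishes. If the Einstein Equations hold, then $W=8\pi GT_{ll}+|\sigma|^2$ and we obtain:
\begin{equation}
T\,\frac{\delta_XA}{4G}=\delta Q \ , \qquad \delta Q\equiv\oint f\alpha\left(T_{ll}+\frac{|\sigma|^2}{8\pi G}\right) \ .
\label{eq_Clausius}
\end{equation}

The matter term can be written $f\alpha T_{ll}=(T_{ab}+T_{ln}g_{ab})K^aX^b$. Up to orientation, this is Hayward's energy supply projected on the horizon. On a round sphere, Eq.\eqref{eq_Clausius} is exactly the projected Unified First Law of \cite{Helou}. The shear term is the usual tidal heating.

If $W$ vanishes nowhere, $\psi$ is arbitrary in Eq.\eqref{eq_identity}, and Eq.\eqref{eq_Clausius} in turn forces Eq.\eqref{eq_Kodama}.

\begin{result}
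\label{res_Clausius}
In General Relativity, a Kodama pair satisfies Eq.\eqref{eq_Clausius} along every horizon through $\Sigma$, whatever its causal nature and rate of evolution. If $W$ vanishes nowhere, no other non-zero pair $(fl^a,T)$ does.
\end{result}

\subsection{The Einstein Equations}
We now assume no field equation and go the other way. Call a marginal surface \emph{regular} when it is simple and neither $G_{ll}$ nor $W$ vanishes on it. This is an open condition.

Let $\Sigma$ be regular, let $T_{ab}$ be a conserved symmetric tensor with $T_{ll}\not\equiv0$ on $\Sigma$, and let $S(A)$ be an unknown $C^1$ function. Our hypothesis is that each marginal surface in a $C^\infty$ neighbourhood of $\Sigma$, with its own Kodama pair, satisfies
\begin{equation}
T\,\delta_XS=\oint f\alpha\left(T_{ll}+\zeta|\sigma|^2\right)
\label{eq_hypothesis}
\end{equation}
along every horizon through it. The number $\zeta$ is also unknown, and may change from one surface to another. We shrink the neighbourhood so that all its marginal surfaces are regular. The first two steps below apply to each of them.

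\subsubsection*{The flux term}
Define the function $\eta\equiv(T_{ll}+\zeta|\sigma|^2)/W$. By Eqs.\eqref{eq_dA} and \eqref{eq_tangent}, the hypothesis reads:
\begin{equation}
-TS'(A)\oint\psi\,\theta_n=\oint\eta f\,L\psi=\oint\psi\,L^*(\eta f) \ .
\end{equation}
Since $\psi$ is arbitrary, $(\eta f,\,TS'/2\pi)$ solves Eq.\eqref{eq_Kodama}. The surface is simple, so this solution is a constant multiple of $(f,T)$. As $f\neq0$ on a dense set, we find:
\begin{equation}
\eta \text{ is constant on the surface} \ , \qquad S'(A)=2\pi\eta \ \text{ if } T\neq0 \ .
\label{eq_eta}
\end{equation}

\subsubsection*{The shear term}
Put $r\equiv T_{ll}/G_{ll}$ and $z\equiv|\sigma|^2/G_{ll}$. The ratio $r$ depends only on the spacetime point and on the null direction. The definition of $\eta$ becomes:
\begin{equation}
r=\eta+(\eta-\zeta)\,z \ .
\label{eq_r}
\end{equation}
If $z$ is constant on the surface, so is $r$.

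Otherwise, pick two points $y_1,y_2$ where $z$ takes different values. Apply deformation (i) around a third point $y_3$, with support away from $y_1$ and $y_2$. Eq.\eqref{eq_r} holds on each $\Sigma_s$. At $y_1$ and $y_2$, the values of $r$ and $z$ do not depend on $s$, and they determine both $\eta$ and $\zeta$. These two numbers are therefore independent of $s$. At $y_3$, the value of $r$ is fixed while $z=|\sigma-sh|^2/G_{ll}$ varies. This is only possible if:
\begin{equation}
\zeta=\eta=r \qquad \text{(when $z$ is not constant)} \ .
\label{eq_zeta}
\end{equation}
In both cases, $r$ is constant on the surface.

\subsubsection*{The field equations}
Let $r_0$ be the value of $r$ on $\Sigma$. It is not zero, and we name it $1/8\pi G$. Apply deformation (ii) around any $y\in\Sigma$. Each $\Sigma_s$ coincides with $\Sigma$ outside a small disc, so $r=r_0$ on all of $\Sigma_s$. Hence
\begin{equation}
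(G_{ab}-8\pi G\,T_{ab})\,k^ak^b=0
\end{equation}
at every spacetime point near $y$, for an open set of null directions $k^a$.

The left-hand side is analytic on the sphere of directions, so it vanishes for all null $k^a$. It follows that $G_{ab}-8\pi GT_{ab}=-\Lambda g_{ab}$ for some function $\Lambda$. The Bianchi identity and the conservation of $T_{ab}$ make $\Lambda$ constant, as in \cite{Jacobson}. On a connected neighbourhood of $\Sigma$ we get:
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab} \ .
\label{eq_Einstein}
\end{equation}

\subsubsection*{The entropy}
Suppose $T\neq0$ on $\Sigma$, hence on nearby marginal surfaces. On these, $r=r_0$ by Eq.\eqref{eq_Einstein}. When $z$ is not constant, Eqs.\eqref{eq_eta} and \eqref{eq_zeta} give:
\begin{equation}
S'(A)=2\pi r_0=\frac1{4G} \ .
\end{equation}
By deformation (i), a surface with constant $z$ is a limit of surfaces with non-constant $z$, so the same value holds there by continuity. Finally, the areas of these surfaces fill an interval around that of $\Sigma$, because $\delta_XA\neq0$ for $\psi=1$.

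\begin{result}
\label{res_Einstein}
Let $\Sigma$ be regular and let $T_{ab}$ be conserved, with $T_{ll}\not\equiv0$ on $\Sigma$. If the Clausius Relation \eqref{eq_hypothesis} holds on all horizons near $\Sigma$, then the full Einstein Equations, with constants $G$ and $\Lambda$, hold in a spacetime neighbourhood of $\Sigma$. If moreover $T\neq0$, then $S=A/4G+\mathrm{const}$ for $A$ near the area of $\Sigma$.
\end{result}

\subsection{Application to cosmology}
\label{sec_cosmo}
The FLRW apparent horizon has $\sigma_{AB}=0$ and $G_{ll}\propto1+w$. By Eq.\eqref{eq_spectrum}, it is regular for every $w>-1$.

Now perturb the metric in any sufficiently $C^\infty$-small way. Emit the ingoing null hypersurface from the original sphere, and slide along its generators to the zero of the expansion, as in Section \ref{sec_deform}. This gives a marginal surface of the new metric. By continuity it is regular, and one may choose $f>0$.

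In FLRW, each null direction at each point is the direction of $l^a$ on exactly one round horizon sphere, and this correspondence is a diffeomorphism. The perturbed surfaces therefore still cover any given compact region, if the perturbation is small enough. Result \ref{res_Einstein} then gives the exact, non-linear Einstein Equations throughout that region, for an open set of inhomogeneous and anisotropic Universes.

\section{Comparison with earlier derivations}
\label{sec_compare}
The three arguments on cosmological horizons have the following inputs and outputs:
\begin{itemize}
\item \cite{CaiKim}: FLRW, the static temperature and $S=A/4G$ give the Friedmann Equations;
\item \cite{BH,Helou}: FLRW, the Unified First Law and the Misner-Sharp energy give the Friedmann Equations;
\item Section \ref{sec_Einstein}: the Clausius Relation with some $S(A)$, on all nearby horizons, gives the Einstein Equations and $S=A/4G$.
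\end{itemize}
We need no quasi-local energy. In exchange, we apply the law to non-spherical horizons as well. This has two consequences even in an exact FLRW Universe.

The first concerns the radiation era. In \cite{Helou}, both sides of the law projected along the horizon are proportional to $\kappa$, so that projection is empty at $w=1/3$. Here the horizon is regular at $w=1/3$, with $T=0$, and the non-spherical horizons still yield Eq.\eqref{eq_Einstein}.

The second concerns generalized entropies. On round spheres, any $S(A)$ gives a modified Friedmann Equation, and the Tsallis, Barrow, R\'enyi and Kaniadakis entropies have been much used in this way \cite{review}. It is known that inserting such an entropy in Jacobson's argument gives an area-dependent gravitational constant \cite{LDO,FJL}. Result \ref{res_Einstein} turns this into an obstruction: if $T\neq0$ and $S''\neq0$ at the horizon area, the Clausius Relation must fail on horizons arbitrarily close to the round one. The statement concerns entropies which depend on the total area alone. It says nothing about those which involve curvature or other fields, such as in \cite{EGJ}.

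Table \ref{table_compare} lists the main first laws on trapping horizons. The exact law of \cite{APS} uses the surface gravity of the Kerr solution with the same area and angular momentum. This is $1/2R$ on any round sphere, whatever the matter content, so it differs from the Hayward-Kodama value. The law of \cite{Torres} concerns displacements along $n^a$, transverse to the horizon. Laws on general null boundaries \cite{SST} form a separate setting. The shear term of Eq.\eqref{eq_hypothesis} appears for local Rindler horizons in \cite{EGJ,CL}.

\begin{table}[h]
\centering
\small
\begin{tabular}{|l|l|l|l|}
\hline
 & regime & surface gravity & data needed \\
\hline
\cite{Hayward98,Helou} & spherical, exact & Hayward-Kodama & $\Sigma$ \\
\hline
\cite{BF,Cao} & slowly evolving & nearly constant & $\Sigma$ and a horizon \\
\hline
\cite{APS} & exact & Kerr value & $\Sigma$ and a horizon \\
\hline
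\cite{ST,Torres} & exact, transverse & varies over $\Sigma$ & $\Sigma$ and a foliation \\
\hline
Eq.\eqref{eq_Kodama} & exact & constant & $\Sigma$ \\
\hline
\end{tabular}
\caption{First laws, and the data needed to define their time vector and surface gravity in a given spacetime.}
\label{table_compare}
\end{table}

One could object that Eq.\eqref{eq_Kodama} was chosen to make the Clausius Relation work. The next section answers this by characterizing the same pair with no reference to heat or to field equations for the metric.

\section{From the Kodama vector to a thermal spectrum}
\label{sec_quantum}
We follow the scaling-limit method of \cite{MP,KPV}, there applied to Killing horizons and to spherical outer horizons. Let spacetime be globally hyperbolic, with $\Sigma$ contained in a spacelike Cauchy surface. For now, $K^a=fl^a$ is any vector with $f>0$.

\subsection{The flow near the horizon}
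Choose a function $\chi>0$, and foliate the null hypersurface generated by $n^a$ by the surfaces $\exp_y(U\chi n)$. Extend $K^a$ along the expansion-free normal direction of each leaf:
\begin{equation}
K^a=f\left(l^a-\frac{\theta_l}{\theta_n}\,n^a\right) \ ,
\end{equation}
with any smooth extension of $f$. By Eq.\eqref{eq_dthetal}, $\theta_l=-U\,L\chi+O(U^2)$. The component of $K^a$ along the generators is therefore:
\begin{equation}
K^U=-2\pi T_\chi U+O(U^2) \ , \qquad T_\chi\equiv-\frac{f\,L\chi}{2\pi\chi\,\theta_n} \ .
\label{eq_Tchi}
\end{equation}
Also $K\cdot K=4\pi f\chi T_\chi U+O(U^2)$, so $K^a$ is timelike on the side $T_\chi U<0$. As in \cite{KPV}, the time evolution we use is the flow of this component.

\subsection{The two-point function}
Let $\hat\varphi$ be a Klein-Gordon field of any mass and curvature coupling, in any Hadamard state. Near $\Sigma$, use the coordinates $(U,V,y)\mapsto\exp_y(U\chi n+Vl/\chi)$. Take compactly supported test functions $F(u,y)$ and $h(v)$, with $\int h=1$. We smear $\partial_U\hat\varphi$ over a thin neighbourhood of $\Sigma$:
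\begin{equation}
\Phi_\epsilon(F)\equiv\oint\int du\,dv\;F(u,y)\,h(v)\,\partial_u\big[\hat\varphi(\epsilon u,\epsilon v,y)\big] \ .
\end{equation}
In Appendix A we prove that:
\begin{equation}
\lim_{\epsilon\to0}\langle\Phi_\epsilon(F_1)\Phi_\epsilon(F_2)\rangle=-\frac1{4\pi}\oint\int du\,du'\,\frac{F_1(u,y)F_2(u',y)}{(u-u'-i0)^2} \ .
\label{eq_limit}
\end{equation}
Distinct generators are uncorrelated in this limit, and the flow \eqref{eq_Tchi} becomes exactly $du/d\tau=-2\pi T_\chi u$.

Where $T_\chi\neq0$, the timelike side is parametrized by $u=-\mathrm{sgn}(T_\chi)\,e^{-2\pi T_\chi\tau}$, which increases with $\tau$. The kernel becomes:
\begin{equation}
-\frac1{4\pi}\frac{du\,du'}{(u-u'-i0)^2}=-\frac1{4\pi}\frac{(\pi T_\chi)^2\,d\tau\,d\tau'}{\sinh^2\pi T_\chi(\tau-\tau'-i0)} \ .
\end{equation}
Its Fourier transform against $e^{-iE(\tau-\tau')}$ is:
\begin{equation}
\frac12\,\frac{E}{e^{E/|T_\chi|}-1} \ .
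\end{equation}
Each generator thus carries a Planck spectrum at temperature $|T_\chi(y)|$. The sign of $T_\chi$ records on which side of $\Sigma$ the flow is timelike. For $f=\frac R2|\theta_n|$, this proves the local temperature that Senovilla and Torres obtained from the Hamilton-Jacobi approximation \cite{ST}.

\subsection{Independence of the foliation}
In general $T_\chi$ depends both on the point and on the foliation. Let us average it with the weight $\chi\theta_n$, which is the rate of change of the area element from leaf to leaf:
\begin{equation}
\overline T_\chi\equiv\frac{\oint T_\chi\,\chi\theta_n}{\oint\chi\theta_n}=-\frac{\oint\chi\,L^*f}{2\pi\oint\chi\,\theta_n} \ .
\label{eq_mean}
\end{equation}
This takes the same value $T$ for all $\chi>0$ if and only if $L^*f=-2\pi T\theta_n$. We have recovered Eq.\eqref{eq_Kodama}.

For a Kodama pair one can do better than an average. The condition that $T_\chi=T$ at every point reads:
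\begin{equation}
\left(L+\frac{2\pi T\theta_n}{f}\right)\chi=0 \ .
\end{equation}
By Eq.\eqref{eq_Kodama}, the adjoint of this operator annihilates the positive function $f$. Its principal eigenvalue is therefore zero, and it has a positive solution $\chi$, unique up to a constant factor.

\begin{result}
Among future-directed vectors $fl^a$, the Kodama vectors are exactly those whose mean temperature \eqref{eq_mean} is independent of the foliation. For such a vector with $T\neq0$, there is a lapse $\chi$, unique up to scale, for which the scaling limit of every Hadamard state is thermal at the temperature $|T|$ on all generators.
\end{result}

Result \ref{res_Einstein} survives other choices of $K^a$. Suppose one keeps any $f>0$, and uses in Eq.\eqref{eq_hypothesis} the horizon-dependent temperature $\overline T_\psi$, for $\psi>0$. Then $\overline T_\psi\,\delta_XA=\frac1{2\pi}\oint fL\psi$, and the hypothesis gives $L^*[(\eta-S'/2\pi)f]=0$. When $L$ is invertible this is Eq.\eqref{eq_eta} again, and the rest of the derivation is unchanged.

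\section{Sign of the temperature and orientation of the Kodama vector}
\label{sec_sign}
A horizon has $X\cdot X=2\alpha\psi$. Without symmetry, it may be timelike at some points of $\Sigma$ and spacelike at others. The Kodama pair does not involve $X^a$, so the temperature is insensitive to this causal nature.

Assume that $L$ is invertible or that $\lambda=0$. Integrating Eq.\eqref{eq_Kodama} against $\phi$, as is done for non-evolving horizons in \cite{Mars}, we get:
\begin{equation}
\lambda\oint\phi f=-2\pi T\oint\phi\,\theta_n \ .
\label{eq_pairing}
\end{equation}
In both cases $\oint\phi f\neq0$. We can therefore fix the unit of time by asking that Kodama's normalization hold on average:
\begin{equation}
\oint\phi f=\frac R2\oint\phi\,|\theta_n| \ .
\label{eq_norm}
\end{equation}
Eq.\eqref{eq_pairing} then yields:
\begin{equation}
T=-\mathrm{sgn}(\theta_n)\,\frac{\kappa}{2\pi} \ , \qquad \kappa\equiv\frac{R\lambda}{2} \ .
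\label{eq_sign}
\end{equation}
This extends the sign rule of \cite{Helou} to arbitrary shapes. Eq.\eqref{eq_Kodama} now reads $L^*f=\kappa|\theta_n|$. On an outer surface both $\lambda$ and the right-hand side are positive, so $f>0$ everywhere. On the inner horizons of Section \ref{sec_cosmo}, $f>0$ by continuity.

For general inner surfaces, $f$ can change sign. Take the cosmological horizon of the extended Schwarzschild-de Sitter spacetime, of radius $R$. It has $\mu\equiv\Lambda R^2-1\in(0,2)$. Let $v$ be the Kruskal affine parameter, which vanishes on the bifurcation sphere, and let $l=\partial_v$. The Killing vector is $\xi=\kappa_\xi v\,\partial_v$.

By spherical symmetry and affinity, $l^a$ is parallel along the horizon. Every section $v=v(\vartheta)$ is thus a metrically round sphere with $\theta_l=0$, $\omega_A=0$ and:
\begin{equation}
L=L^*=-\frac{\Delta_{S^2}+\mu}{R^2} \ .
\end{equation}
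This operator is invertible and has $\lambda<0$. Eq.\eqref{eq_Killing} gives $\theta_n=(\Delta_{S^2}+\mu)v/R^2$ and $K^a/T=2\pi v\,l^a$. For $b>1$, choose:
\begin{equation}
v=\frac1\mu+\frac12\ln p \ , \qquad p\equiv\frac{\mu\,(b-\cos\vartheta)^2}{2(b^2-1)} \ .
\end{equation}
Using $\Delta_{S^2}\ln(b-\cos\vartheta)=-1+(b^2-1)/(b-\cos\vartheta)^2$, we find:
\begin{align}
R^2\theta_n&=-1+\frac{\mu}{2p}+1+\frac\mu2\ln p \nonumber\\
&=\frac\mu2\left(\frac1p+\ln p\right)\geqslant\frac\mu2 \ .
\end{align}
The section is therefore a past-inner marginal surface. However, as $b\to1$, we have $v\to-\infty$ at $\vartheta=0$ and $v\to+\infty$ at $\vartheta=\pi$. For $b$ close to $1$, the Kodama vector is past-directed near one pole. It is here a Killing vector, so the effect is not an artefact of our definition.

\begin{result}
If $L$ is invertible or $\lambda=0$, the normalization \eqref{eq_norm} gives the temperature \eqref{eq_sign}, which is positive exactly on past-inner and future-outer surfaces. The Kodama vector is future-directed everywhere on outer surfaces, and on the near-FLRW horizons of Section \ref{sec_cosmo}. There are past-inner surfaces on which it is future-directed only on average.
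\end{result}

\section{Conclusions}
The Hayward-Kodama temperature and the Hawking temperature of a Killing horizon are two cases of a single elliptic equation, Eq.\eqref{eq_Kodama}, which has a solution on every marginal surface. We have characterized this solution in two independent ways. It satisfies the Clausius Relation on all horizons through the surface, and its mean quantum temperature does not depend on the foliation.

With it, the thermodynamics of the apparent horizon yields all the Einstein Equations, in Universes which need be neither homogeneous nor isotropic. It also forces an entropy $S(A)$ to be linear in the area.

The results have two limits. The converse of Section \ref{sec_Einstein} requires $G_{ll}\neq0$, so it does not apply in vacuum or in exact de Sitter space. The thermal spectrum concerns a scaling limit at the horizon, and we make no claim about the flux received by a distant observer.

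\newpage
\section*{Appendix A}
We prove Eq.\eqref{eq_limit}, using two properties of a Hadamard two-point function \cite{KW,Rad}. It is smooth at pairs of points which are not causally related. Near the diagonal, it is the distributional limit as $\delta\to0^+$ of:
\begin{equation}
\frac{c_0}{4\pi^2\Gamma_\delta}+c_1\ln\Gamma_\delta+c_2 \ , \qquad \Gamma_\delta\equiv\Gamma+2i\delta(t-t')+\delta^2 \ .
\label{eq_Hadamard}
\end{equation}
Here $\Gamma$ is the signed squared geodesic distance, $c_0$ and $c_1$ are smooth, $c_0=1$ on the diagonal, and $c_2$ is continuous. The limit does not depend on the time function $t$. On $\Sigma$ the metric is $-2\,dU\,dV+q$, so we may take $t=U+V$.

After an integration by parts, the two-point function is integrated against $\partial_uF_1(u,y)\,h(v)\,\partial_{u'}F_2(u',y')\,h(v')$. Since $\int\partial_uF_1\,du=0$, \emph{any term which converges boundedly to a function independent of $u$ drops out}.

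This removes $c_2$. It also removes the region where $y$ and $y'$ are more than a fixed small distance apart. Indeed $\Sigma$ is compact and acausal, and the causal relation is closed, so the two-point function is smooth there for small $\epsilon$. We may thus insert a cutoff equal to $1$ near $y=y'$, and work locally in $y$.

Write $Z=(U,V)$. At $Z=Z'=0$, the function $\Gamma$ has a non-degenerate minimum in $y'$ at $y'=y$. By the Morse lemma with parameters, there are coordinates $Y\in\mathbb R^2$ for $y'$, smooth in $(Z,Z',y)$, such that:
\begin{equation}
\Gamma=|Y|^2+\gamma(Z,Z',y) \ .
\end{equation}
The metric on $\Sigma$ has no terms mixing $Z$ and $y$, so:
\begin{equation}
\gamma=-2(U-U')(V-V')+O(|Z|^3+|Z'|^3) \ .
\end{equation}
The area element equals $d^2Y$ at $Y=Z=Z'=0$.

Set $\gamma_\delta\equiv\gamma+2i\delta(t-t')+\delta^2$. Let $a(s)$ be the average, over the circle $|Y|^2=s$, of the product of $c_0/4\pi^2$, the cutoff, the Jacobian and $\partial_{u'}F_2$. This function is smooth and compactly supported on $[0,\infty)$. For $t\neq t'$, the $Y$ integral of the first term of Eq.\eqref{eq_Hadamard} is:
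\begin{equation}
\pi\int_0^\infty\frac{a(s)\,ds}{s+\gamma_\delta}=-\pi a(0)\ln\gamma_\delta-\pi\int_0^\infty a'(s)\ln(s+\gamma_\delta)\,ds \ .
\label{eq_parts}
\end{equation}
The term $c_1\ln\Gamma_\delta$ gives an integral of the same form as the last one. Put $Z=\epsilon(u,v)$ and $Z'=\epsilon(u',v')$, and let $\delta\to0$ and then $\epsilon\to0$. Both of these integrals converge boundedly to their values at $Z=Z'=0$. Those values do not depend on $u$, so both drop out.

It remains to treat $-\pi a(0)\ln\gamma_\delta$. The function $\gamma/\epsilon^2$ tends to $-2(u-u')(v-v')$ in $C^2$ on compact sets. Its second derivative along $\partial_u-\partial_v$ thus exceeds $1$ for small $\epsilon$. Hence the set where $|\gamma/\epsilon^2+c|<s$ has measure at most $C\sqrt s$, uniformly in $\epsilon$ and in the constant $c$. The functions $\ln(\gamma_\delta/\epsilon^2)$ with $\delta\leqslant\epsilon$ are therefore uniformly integrable, and both limits may be taken under the integral sign.

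We have $a(0)=\partial_{u'}F_2(u',y)/4\pi^2+O(\epsilon)$, whose leading part does not depend on $u$. The constant $\ln\epsilon^2$ then contributes only $O(\epsilon\ln\epsilon)$. We are left with the following kernel, at $y'=y$:
\begin{align}
&-\frac1{4\pi}\ln\big[-2(u-u')(v-v')+i0\,(u-u'+v-v')\big] \nonumber\\
&\qquad=-\frac1{4\pi}\big[\ln(u-u'-i0)+\ln(v-v'-i0)+\ln2+i\pi\big] \ .
\end{align}
Only the first logarithm depends on $u$. Integrating by parts in $u$ and $u'$, with $\partial_u\partial_{u'}\ln(u-u'-i0)=(u-u'-i0)^{-2}$ and $\int h=1$, gives Eq.\eqref{eq_limit}.

\end{document}
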